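\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Definably compact groups are deformations\\ of their Lie quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
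\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a definably compact group in a saturated o-minimal expansion $M$ of a real closed field, and let $L=G/G^{00}$ be the associated compact Lie group. Berarducci proved that the functor $G\mapsto G/G^{00}$ is exact and preserves cohomology. We extend the comparison from the underlying spaces to the group laws. The multiplication of $G$ can be definably deformed, through group laws, into that of the algebraic group $L(M)$, and every short exact sequence can be deformed into its image under the functor. Conversely $L$ is constant along deformations, so it is a complete deformation invariant. For connected groups the result holds with parameters: every sufficiently smooth family deforms to a unique locally trivial bundle of algebraic groups. Finally we prove a strong form of the contractibility of $G^{00}$.
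\end{abstract}

\section{Introduction}

We study definably compact groups in a saturated o-minimal expansion $M$ of a real closed field. The phenomenon we are interested in can already be seen on the circle.

\begin{example}\label{ex}
For $t\in I=[0,1]\subset M$ put $x\oplus_t y=(x+y)/(1-t^2xy)$. On $[0,1)$, with the topology of a circle, let $x*_ty$ be $x\oplus_ty$ if this is less than $1$, and $x\oplus_ty\oplus_t(-1)$ otherwise. These are group laws, and they vary continuously with $t$. The law $*_0$ is addition modulo $1$, while $x\mapsto((1+ix)/(1-ix))^4$ is an isomorphism of $*_1$ with $SO(2,M)$. So two groups which are not semialgebraically isomorphic are joined by a semialgebraic path of groups.
\end{example}

A definably compact group $G$ has a smallest type-definable subgroup $G^{00}$ of bounded index, and $G/G^{00}$ with the logic topology is a compact Lie group of dimension $\dim G$ \cite{BOPP,HPP08}. The projection $\pi\colon G\to G/G^{00}$ induces a continuous map $\Psi\colon\widetilde G\to G/G^{00}$ on the o-minimal spectrum of $G$ \cite{B07}.

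\begin{theorem}\label{Ber} (\cite{B07,B09})
The functor $G\mapsto G/G^{00}$ is exact on definably compact groups, and $H^{00}=G^{00}\cap H$ for every definable $H<G$. The map $\Psi$ induces an isomorphism in \v Cech cohomology.
\end{theorem}

In \cite{B07} the last assertion is deduced from the conjecture that $G^{00}$ is a decreasing intersection of definably contractible sets. It is proved unconditionally in \cite{B09}. Later work compares the homotopy groups \cite{BMO}, also locally \cite{AB}, and shows that $G/G^{00}$ determines the definable homotopy type of $G$ \cite{Ba,BM}. By \cite{BB,Ma} it determines the definable homeomorphism type, provided the centre of $G^0$ does not have dimension $4$. For connected semisimple groups it even determines the definable isomorphism type \cite{BM}. Example \ref{ex} shows that this fails in general, and suggests a replacement.

\begin{definition}\label{def}
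A {\bf deformation} of $G$ is a definable family $(*_t)_{t\in I}$ of group laws on the space $G$, all with the same neutral element, such that $*_1$ is the given law and the group operations are jointly continuous in $t$ and in their arguments. If they are jointly $C^r$ we speak of a $C^r$ deformation.
\end{definition}

Fix a field embedding $\R\subset M$. We regard a compact Lie group $L$ as a group of orthogonal matrices, with the distance given by the operator norm. Such groups are real algebraic and their continuous homomorphisms are polynomial, so $L(M)$ is defined functorially. The standard part map $\st\colon L(M)\to L$ has kernel $L(M)^{00}$ \cite[Cor.~4.7]{B07}. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a definably compact group, let $H\lhd G$ be definable, and let $L=G/G^{00}$. For every $r\in\mathbb N$ and every real $\eps>0$ there are a $C^r$ deformation $(*_t)$ of $G$ and a definable isomorphism $h\colon(G,*_0)\to L(M)$ such that:
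\begin{enumerate}
\item $H$ is a normal subgroup of each $(G,*_t)$, its cosets do not depend on $t$, and $h(H)=\pi(H)(M)$;
\item $|\st h(x)-\pi(x)|<\eps$ for all $x\in G$.
\end{enumerate}
\end{theorem}

This strengthens the exactness and the cohomological part of Theorem \ref{Ber}, on which our proofs rely. By (1), an exact sequence $1\to H\to G\to B\to1$ is deformed, with its maps unchanged, into the $M$-points of the corresponding sequence of Lie groups. By (2), the map $\Psi$ is homotopic to the map induced by $\st\circ h$. We also prove the converse: {\em two definably compact groups are deformations of each other if and only if their Lie quotients are isomorphic} (Corollary \ref{class}).

This describes the path components of the space of all definably compact groups. For connected groups we go further and allow an arbitrary definably compact manifold $S$ of parameters. Every sufficiently smooth family of groups over $S$ deforms to a unique locally trivial bundle with fibre $L(M)$ (Theorem \ref{fam}). For instance, families of $n$-dimensional abelian groups are classified up to deformation by their monodromy $\pi_1(S)\to GL(n,\Z)$. In the last section we show that the contractible sets in the conjecture of \cite{B07} can be chosen so that all non-empty finite intersections of their translates are contractible.

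The main case is the abelian one. Here $G$ is the quotient of its universal cover by a lattice, and we shrink the lattice until only the tangent space is left. In a real Lie group one would multiply the lattice by $t$, but in our setting there is no definable exponential map. As a substitute we construct definable convex sets, by an o-minimal version of Lyapunov's theorem on the range of a vector measure. They give a real vector bundle on the spectrum of $S\times I$, and a trivialization of this bundle tells us how to move the lattice.

Quotients by varying lattices appear in \cite{PS}. The link between convexity and lattices in locally definable groups is due to Eleftheriou and Peterzil \cite{EP} and to Berarducci, Edmundo and Mamino \cite{BEM}; see \cite{BEP} for the semialgebraic case. Finite covers are used in \cite{BM,BB} much as in Section \ref{sec:exact}.

\section{Families of groups}

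Let $\cO$ be the ring of finite elements of $M$. Over $M$, all manifolds, paths, homotopies and homotopy groups are understood in the definable sense. A {\bf locally definable} set is a countable union of definable sets. From now on $r\geq2$. Definable groups are $C^r$ manifolds and definable homomorphisms are $C^r$.

We use freely the material of \cite{vdD}, definable $C^r$ partitions of unity, the approximation of continuous definable maps by $C^r$ maps \cite{Es}, and the embedding of definably compact manifolds in some $M^k$ \cite{BO}. Definable fibre bundles have the homotopy lifting property \cite{BMO}. The Hurewicz and Whitehead theorems hold over $M$, and a definable continuous map between real polyhedra is homotopic to a semialgebraic map defined over $\R$ \cite{BaO}.

\begin{theorem}\label{triv} (\cite{Es})
Let $X\to X'\to M^l$ be surjective proper definable $C^r$ submersions. There are definable $C^r$ diffeomorphisms $X\simeq M^l\times X_0$ and $X'\simeq M^l\times X'_0$ over $M^l$ which turn the first map into the product of the identity with a map $X_0\to X'_0$.
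\end{theorem}

\begin{definition}
A $C^r$ {\bf family} over a manifold $S$ is a surjective proper definable $C^r$ submersion $\cG\to S$ with a group structure on each fibre, such that the operations and the neutral section are definable and $C^r$. A {\bf deformation} is a family over $S\times I$. It {\bf joins} its restrictions to $S\times\{1\}$ and $S\times\{0\}$. We use the same terms for homomorphisms of families and for families with an action of a finite group.
\end{definition}

After a reparametrization a deformation is constant near its ends. So deformations can be concatenated, and extended to $S\times M$. Every manifold is a finite union of open sets diffeomorphic to $M^l$ (take tubes around cells). Over each of them, by Theorem \ref{triv}, a family or a surjective homomorphism of families is a product as far as the underlying manifolds are concerned. After a translation the neutral section is constant. In particular, when $S$ is a point we recover Definition \ref{def}.

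By a {\bf torus} we mean a definably compact, definably connected abelian group.

\begin{theorem}\label{tori} (\cite{EO,EE,BMO,BM})
Let $A$ be a torus of dimension $n$. Then $A=V/\Lambda$, where the universal cover $V$ is a locally definable divisible torsion free group with trivial homotopy groups, and $\Lambda=\pi_1(A)\simeq\Z^n$. Moreover $A/A^{00}=\Lambda_\R/\Lambda$, where $\Lambda_\R=\Lambda\otimes\R$, and $\pi$ lifts to a homomorphism $\ell\colon V\to\Lambda_\R$ which is the identity on $\Lambda$ and is bounded on definable sets.
\end{theorem}

Thus $A[m]=\frac1m\Lambda/\Lambda$ has $m^n$ elements, and no proper definable subgroup of $A$ contains all the torsion. Hence a definable homomorphism of tori is determined by its effect on $\pi_1$.

\section{Convex sets}

In this section $V$ is either the universal cover of an $n$-dimensional torus or the group $(M^n,+)$. It is a $\Q$-vector space. As in \cite{BEM}, a subset is {\bf convex} if it is closed under convex combinations with rational coefficients.

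Let $\gamma\colon I\to V$ be a path. There is a unique finitely additive $V$-valued measure $\mu$ on the definable subsets of $I$ with $\mu([a,b])=\gamma(b)-\gamma(a)$. Let $Z(\gamma)$ be its range.

\begin{theorem}\label{lyap}
There is $k$ such that every element of $Z(\gamma)$ is the measure of a union of at most $k$ intervals. It can be chosen uniformly when $V$ and $\gamma$ vary in a definable family. The set $Z(\gamma)$ is definable, definably compact and convex.
\end{theorem}

\begin{proof}
Where $\gamma$ is $C^1$, let $v(s)\in T_0V$ be its derivative translated to the origin. Let $N(s)$ be the space of linear forms $\xi$ on $T_0V$ such that $\xi\circ v$ vanishes near $s$. Cut $I$ into finitely many intervals $(a,b)$ on which $\gamma$ is $C^1$ and $\dim N(s)$ is constant. It suffices to find $k$ for subsets of one such $[a,b]$.

We have $N(s)\subset N(s')$ for $s'$ near $s$, so $N(s)$ is a constant space $N$ on $(a,b)$. For $\xi\notin N$ the function $\xi\circ v$ vanishes on no subinterval. By o-minimality it has fewer than $d$ zeros, with $d\geq1$ independent of $\xi$. Thus the values of $v$ at any $d$ distinct points of $(a,b)$ span the annihilator $N^\perp$.

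Write a given value $z$ of $\mu$ as
\[z=\sum_{i=1}^{2m}(-1)^i\gamma(s_i),\qquad a\leq s_1\leq\dots\leq s_{2m}\leq b,\]
with $m$ minimal. In every such expression the $s_i$ are distinct, since otherwise two terms cancel. By definable compactness we can choose one with $s_2$ minimal. Suppose $2m-3\geq d$, and regard the sum as a function of $s_2,\dots,s_{2m-1}$. It has constant rank $\dim N^\perp$. Since $v(s_2)$ is a combination of $v(s_3),\dots,v(s_{2m-1})$, the kernel of its differential contains a vector with non-zero $s_2$-coordinate. By the rank theorem we can decrease $s_2$ without changing the sum, a contradiction. So $2m<d+3$. Both $d$ and the number of pieces $(a,b)$ are bounded in definable families. This gives $k$, and exhibits $Z(\gamma)$ as a continuous definable image of a closed simplex.

For convexity we follow the topological proof of the necklace splitting theorem \cite{Al}. We claim that for every prime $p$, every definable $J\subset I$ splits into $p$ parts of equal measure. Let $E$ be the join of $m+1$ copies of $\Z/p$. A point $\sum t_ig_i$ of $E(M)$ cuts $I$ into consecutive intervals with lengths $t_i$ and labels $g_i$. Let $J_g$ be the part of $J$ with label $g$. Then $(\mu(J_g))_{g\in\Z/p}$ defines a continuous equivariant map $E(M)\to Z(\gamma)^p$.

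Embed $Z(\gamma)$ in some $M^l$. If this map misses the diagonal, we get an equivariant map from $E(M)$ to the unit sphere of the orthogonal complement of the diagonal in $(M^l)^p$. Both actions are free. The induced map of quotients is homotopic to one defined over $\R$, so there is also an equivariant map of the real spaces. Since $E$ is $(m-1)$-connected, this contradicts Dold's theorem \cite{Do} as soon as $m$ exceeds the dimension of the sphere. The claim follows.

Given $J_1,\dots,J_p$, split each atom of the Boolean algebra they generate into $p$ equal parts, and keep $j$ parts if the atom lies in exactly $j$ of the sets. The result has measure $\frac1p\sum\mu(J_i)$. Iterating, we obtain all averages.
\end{proof}

Put $K(\gamma)=Z(\gamma)-Z(\gamma)$. This set is convex and symmetric, and it contains all differences $\gamma(b)-\gamma(a)$.

For any non-empty definable convex symmetric $K\subset V$, let $U=\bigcup_{m\in\mathbb N}mK$. This is a $\Q$-subspace of $V$, with the real valued seminorm $\|x\|=\inf\{a\in\Q_{>0}\mid x\in aK\}$. Let $W$ be the associated normed space and $[x]\in W$ the class of $x$. By saturation $W$ is complete, so it is a real Banach space. Part (2) of the next lemma is close to \cite[Thm.~5.6]{BEM}.

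\begin{lemma}\label{dim}
\begin{enumerate}
\item $U$ is path connected.
\item If $K$ is a definably compact neighbourhood of $0$, then $\dim W=n$.
\item If moreover $V=M^n$ and $[x_1],\dots,[x_n]$ is a basis of $W$, then $U=\bigoplus_i\cO x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient of $U$ by the path component of $0$ is divisible. It is also finitely generated, because $K$ has finitely many components. So it is trivial.

(2) Let $E\subset W$ have finite dimension $d$. The norm of $E$ is differentiable at a dense set of unit vectors, and we can choose such vectors $w_1,\dots,w_d$ whose differentials $\xi_i$ form a basis of $E^*$. Fix $N$, and for small $\eta>0$ consider the $N^d$ points $z$ with all $\xi_i(z)\in\{\eta,\dots,N\eta\}$. For $1\leq j\leq N$ we have
\[\|z+(1-(j+\tfrac12)\eta)w_i\|=1+\xi_i(z)-(j+\tfrac12)\eta+o(\eta).\]
Lifting to $U$, we find $dN$ translates of $K$, with centres in $2K$, which separate $N^d$ points from each other. The family of these translates has finite VC dimension \cite[Ch.~5]{vdD}, so $m$ of its members generate $O(m^c)$ atoms, with $c$ independent of $E$. Hence $d\leq c$, and $W$ is finite dimensional.

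Let $\Delta\subset U$ be the group generated by a lift of a basis of $W$. Each $mK\cap\Delta$ is finite, and $U=mK+\Delta$ for some $m$. So $U/\Delta$ is a definably compact group of dimension $n$. It is divisible, hence a torus. Its $2$-torsion is $\frac12\Delta/\Delta$, so $\dim W=n$.

(3) A closed definable subset of $M$ which is closed under midpoints is an interval. So $K$ is convex over $M$, the group $U$ is an $\cO$-module, and $[ax]=\st(a)[x]$. Thus $[\sum a_ix_i]\neq0$ whenever $\max|a_i|=1$. It follows that the $x_i$ form a basis of $M^n$ in which the elements of $U$ have finite coordinates.
\end{proof}

\section{Spectral spaces}

Let $M_0\prec M$ be a small model containing $\R$ and the parameters of the given objects. On an $M_0$-definable set $Y$ we consider the {\bf spectral topology}, generated by the $M_0$-definable open sets. It is the pull-back of the topology of the spectrum $\widetilde Y$, and it is quasi-compact. If $f\colon Y\to\cO$ is $M_0$-definable and continuous, then $\st\circ f$ is continuous for the spectral topology. So definable partitions of unity give real ones. By a {\bf real vector bundle} on $Y$ we mean one for the spectral topology.

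\begin{lemma}\label{homot}
Let $S$ be definable and let $E$ be a real vector bundle on $Y=S\times I$, with a fibrewise linear action of a finite group $\Gamma$. Then $E$ is isomorphic to the pull-back of $E|_{S\times\{1\}}$, by an equivariant isomorphism which is the identity over $S\times\{1\}$.
\end{lemma}

\begin{proof}
Using a partition of unity, embed $E$ equivariantly in $Y\times R$ for an orthogonal representation $R$ of $\Gamma$. Then $E$ is given by a continuous map $e$ from $Y$ to the compact manifold $P$ of equivariant orthogonal projections of $R$. Cover $Y$ by finitely many $M_0$-definable open sets on which $e$ is almost constant. A definable partition of unity, followed by the nearest point retraction onto $P(M)$, gives an $M_0$-definable continuous $f\colon Y\to P(M)$ with $|\st f-e|<1$. So we may assume $e=\st f$.

Let $Q$ be the centralizer of $\Gamma$ in $O(R)$. Its orbits on $P$ are open. Hence $(u,x)\mapsto(uxu^{-1},x)$ makes $Q\times P$ a semialgebraic fibre bundle over a union of components of $P\times P$. By homotopy lifting there is an $M_0$-definable continuous $u\colon Y\to Q(M)$ with $u(s,1)=1$ and $u(s,t)f(s,1)u(s,t)^{-1}=f(s,t)$. Then $\st u$ is the required isomorphism.
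\end{proof}

\section{Lattices}

Let $S$ be a definably compact, definably connected manifold. Let $p\colon\cA\to\bar\cA$ be a surjective homomorphism of $C^{r+1}$ families of tori over $S$, of fibre dimensions $n$ and $n-n'$. Assume that a finite group $\Gamma$ acts on both families by automorphisms over $S$, and that $p$ is equivariant. The fundamental groups of the fibres form local systems $\Lambda$ and $\bar\Lambda$. The induced map $\Lambda\to\bar\Lambda$ has finite cokernel, and its kernel $\Lambda'$ is fibrewise a direct summand of rank $n'$.

\begin{theorem}\label{ab}
An equivariant $C^r$ deformation, through surjective homomorphisms, joins $p$ to
\[\Lambda\otimes SO(2,M)\to\bar\Lambda\otimes SO(2,M).\]
It induces the identity on $\Lambda$.
\end{theorem}

The proof takes up this section. We start with the usual deformation to the tangent space. Cover $S$ by finitely many open sets $S_j$ over which $p$ is a product. The universal covers $V_s$ of the fibres of $\cA$ form a locally definable manifold over $S$, which is $S_j\times V$ over $S_j$. Let $Y=S\times I$. For $y=(s,t)$ put
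\[V_y=V_s\ \text{ if } t>0,\qquad V_y=T_0V_s\ \text{ if } t=0,\qquad \cV=\bigsqcup_{y\in Y}V_y.\]
Define $\bar\cV$ in the same way, and let $\cV'$ be the kernel of the induced map $p\colon\cV\to\bar\cV$.

We give $\cV$ charts of two kinds. The first kind is $S_j\times(0,1]\times V$, in which $\cV'$ corresponds to a fixed submanifold $V'\subset V$. For the second, take a definable $C^{r+1}$ open embedding $\varphi\colon M^n\to V$ with $\varphi(0)=0$ and $\varphi^{-1}(V')=M^{n'}$. Map $S_j\times I\times M^n$ to $\cV$ by sending $(s,t,x)$ to $\varphi(tx)$ if $t>0$, and to $d_0\varphi(x)$ if $t=0$.

If $f(s,x)$ is $C^{r+1}$ and $f(s,0)=0$, then by Taylor's formula $f(s,tx)/t$ extends to a $C^r$ function at $t=0$. Hence $\cV$ is a locally definable $C^r$ manifold, and the fibrewise operations, the action of $\Gamma$ and the submersion $p$ are $C^r$. Each fibre lies entirely in one chart, so $\cV$ is Hausdorff. Multiplication by a non-zero rational number is a diffeomorphism of $\cV$.

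\begin{lemma}\label{K}
There is a $\Gamma$-invariant definably compact set $\cK\subset\cV$, with non-empty convex symmetric fibres $K_y$, such that $\cK\subset\Int(2\cK)$ and each $K_{(s,1)}$ contains a basis of $\Lambda_s$.
\end{lemma}

\begin{proof}
Choose continuous definable $\chi_j\colon S\to I$, supported in $S_j$, such that the interiors of the sets $\{\chi_j=1\}$ cover $S$. Let $c_1,\dots,c_n$ be paths in $V$ which vanish on $[0,\frac12]$ and end at a basis of $\Lambda$. In the charts of the first and second kind respectively, put
\[\gamma_{ji}(y,\tau)=c_i(\chi_j(s)t\tau),\qquad \beta_{ji}(y,\tau)=\chi_j(s)(2\tau-1)e_i.\]
Extended by zero, these are continuous maps $Y\times I\to\cV$ over $Y$. Let $K_y$ be the sum of the sets $gK(\gamma_{ji}(y,\cdot))$ and $gK(\beta_{ji}(y,\cdot))$ over all $i$, $j$ and $g\in\Gamma$.

By Theorem \ref{lyap}, $K_y=f(y,P)$ for a product $P$ of closed simplices and a continuous definable map $f\colon Y\times P\to\cV$. So $\cK$ is definably compact. The inverse function theorem, applied to $(y,\tau_1,\dots,\tau_n)\mapsto\sum_i\beta_{ji}(y,\tau_i)$, shows that $\cK$ is a neighbourhood of the zero section. If $x'\in V_{y'}$ is close to $f(y,w)$, it follows that $x'-f(y',w)\in K_{y'}$, and so $x'\in2K_{y'}$.
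\end{proof}

Let $U_y$ and $W_y$ be the spaces attached to $K_y$. The union $\cU$ of the $U_y$ is open in $\cV$. The set $\bar\cK=p(\cK)$ also lies in the interior of its double, and gives spaces $\bar U_y$ and $\bar W_y$. By saturation, the kernel $W'_y$ of $W_y\to\bar W_y$ is the image of $U_y\cap\cV'$. By Lemma \ref{dim}, $\dim W_y=n$ and $\dim W'_y=n'$.

For $y=(s,1)$ the group $\Lambda_s\subset U_y$ meets each $mK_y$ in a finite set. So it induces an isomorphism $(\Lambda_s)_\R\simeq W_y$. Then $U_y/\Lambda_s$ is a definable open subgroup of the torus $V_s/\Lambda_s$, and therefore $U_y=V_s$.

Call a continuous definable local section {\bf null} if it is homotopic to zero through sections.

\begin{lemma}\label{frame}
Every $y\in Y$ has an $M_0$-definable open neighbourhood $O$ with $M_0$-definable null sections $x_1,\dots,x_n$ of $\cU$, the first $n'$ being null sections of $\cU\cap\cV'$, such that for some rationals $a,b>0$
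\[b|c|\leq\Big\|\sum c_i[x_i]\Big\|\leq2a|c|\]
throughout $O$, for all $c\in\R^n$, where $|c|=\sum|c_i|$. These frames make $W=\bigsqcup W_y$ a real vector bundle on $Y$, with an action of $\Gamma$ and an invariant subbundle $W'$.
\end{lemma}

\begin{proof}
Choose $x_i\in U_y$ giving a basis of $W_y$, with the first $n'$ in $\cV'$. By Lemma \ref{dim}(1) there are paths $\alpha_i$ in $U_y$ from $0$ to $x_i$, the first $n'$ lying in $\cV'$. They are contained in some $aK_y$. Choose $b$ with $\|\sum c_i[x_i]\|>2b$ on the sphere $|c|=1$, and a finite $b/(2a)$-dense set $F$ of rational points of this sphere. The conditions
\[\alpha_i(I)\subset aK_y,\qquad \sum q_ix_i\notin2bK_y\quad(q\in F)\]
are first order. By definable choice we can take paths $\alpha_i$ with all these properties depending $M_0$-definably on $y$, over an $M_0$-definable cell $Y_0\ni y$. Shrinking $Y_0$, we may assume that they are jointly continuous \cite[Ch.~6, \S2]{vdD} and lie in one chart. Extend them in this chart to a neighbourhood of $Y_0$, by means of a retraction onto $Y_0$. Since $\cK$ is closed and $a\cK\subset\Int(2a\cK)$, the conditions hold on a smaller $M_0$-definable neighbourhood $O$, with $2a$ in place of $a$. They imply the stated inequalities.

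Let $x$ be any $M_0$-definable continuous section of $\cU$ near a point $y\in O$, and let $c(y)\in\R^n$ be the coordinates of $[x(y)]$. Given a rational $\eta>0$, choose $q\in\Q^n$ with $x-\sum q_ix_i\in\eta\cK$ at $y$. This section lies in $2\eta\cK$ on an $M_0$-definable neighbourhood of $y$, and there $|c-q|\leq2\eta/b$. So $c$ is continuous for the spectral topology. This applies to the transition matrices and to the matrices of the elements of $\Gamma$.
\end{proof}

Apply Lemma \ref{homot} to $W'$ and to an invariant complement. We obtain an equivariant isomorphism of real vector bundles on $Y$,
\[\theta\colon\Lambda_\R\to W,\qquad\theta(\Lambda'_\R)=W',\]
which at $t=1$ is induced by the inclusions $\iota\colon\Lambda_s\to V_s$. We now approximate $\theta$ by a definable lattice. Let $\cH\to Y$ be the locally definable $C^r$ submersion with fibres
\[\cH_y=\{\lambda\in\Hom(\Lambda_s,U_y)\mid\lambda(\Lambda'_s)\subset\cV'\}.\]
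Each $\lambda\in\cH_y$ induces a linear map $[\lambda]\colon(\Lambda_s)_\R\to W_y$. Let $\delta(\lambda)$ be the operator norm of $[\lambda]\theta_y^{-1}-1$ on $W_y$.

\begin{lemma}\label{lattice}
There is a definable equivariant $C^r$ section $\lambda$ of $\cH$ with $\delta(\lambda)\leq\frac12$ everywhere and $\lambda=\iota$ at $t=1$.
\end{lemma}

\begin{proof}
Over $S\times\{1\}$ the bundle $\cH$ is locally trivial with fibre $(V')^{n'}\times V^{n-n'}$. Here $V'$ is the universal cover of the identity component of the kernel of $p$, so the fibre has trivial homotopy groups. By induction over a triangulation of $S$, the section $\iota$ is null. Since $\cU$ is open, $\iota$ is a null section of $\cH$ with $\delta(\iota)<\frac14$ on an $M_0$-definable open neighbourhood $O_0$ of $S\times\{1\}$.

Near any other point, rational combinations of the sections of Lemma \ref{frame} give a null section with $\delta<\frac14$. By quasi-compactness we get a finite cover $O_0,\dots,O_k$ of $Y$ with such sections $\lambda_0=\iota,\lambda_1,\dots,\lambda_k$, where only $O_0$ meets $S\times\{1\}$. Let $(\phi_j)$ be a subordinate definable partition of unity.

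We cannot multiply $\lambda_j$ by $\phi_j$, but we can do so approximately. Let $\alpha_j$ be a homotopy from $0$ to $\lambda_j$, and put
\[\alpha_j^m(y,\tau)=\frac1m\big(i\lambda_j(y)+\alpha_j(y,m\tau-i)\big)\quad\text{for }\frac im\leq\tau\leq\frac{i+1}m,\quad 0\leq i<m.\]
This is again a homotopy from $0$ to $\lambda_j$. By saturation the values of $\alpha_j$ on local bases of $\Lambda$ stay in a fixed multiple of $\cK$. So $[\alpha^m_j(y,\tau)]=\st(\tau)[\lambda_j(y)]+O(1/m)$ uniformly. For large $m$, therefore,
\[\lambda(y)=\sum_j\alpha_j^m(y,\phi_j(y))\]
is a continuous section with $\delta<\frac13$, equal to $\iota$ near $t=1$.

Approximate it, chart by chart, by a $C^r$ section which is still $\iota$ near $t=1$. Since every positive rational multiple of $\cK$ is a neighbourhood of the zero section, we can keep $\delta<\frac12$. Finally replace $\lambda$ by $|\Gamma|^{-1}\sum_gg\lambda g^{-1}$. This preserves the bound, because $\theta$ is equivariant and the norms are invariant.
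\end{proof}

\begin{proof}[Proof of Theorem \ref{ab}]
On each member of a finite open cover of $Y$ we can identify $\Lambda$ with $\Z^n$ and find an integer $c$ with
\[c^{-1}|k|\leq\|\lambda_y(k)\|\leq c|k|\qquad(k\in\Q^n).\]
Hence $\cU=a\cK+\lambda(\Lambda)$ for some $a$. On any fixed multiple of $\cK$, congruence modulo $\lambda(\Lambda)$ involves finitely many $k$, so it is a closed definable relation. The quotient map is injective on the open sets $\lambda(k)+\Int(\frac1{4c}\cK)$, $k\in\Q^n$, and finitely many of these cover $a\cK$. So $\cU/\lambda(\Lambda)$ is a definable, definably compact $C^r$ manifold, and it is a family of tori over $Y$ with an action of $\Gamma$.

Since $\lambda(\Lambda')\subset\cV'$, the section $\lambda$ induces a map $\bar\lambda$ from $\bar\Lambda\subset(\Lambda/\Lambda')\otimes\Q$ to $\bar\cU$, with the same properties. We obtain an equivariant surjection
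\[\cU/\lambda(\Lambda)\to\bar\cU/\bar\lambda(\bar\Lambda).\]
At $t=1$ this is $p$. At $t=0$ the map $p$ and the action of $\Gamma$ are $M$-linear. So by Lemma \ref{dim}(3) we get $\Lambda\otimes C_0\to\bar\Lambda\otimes C_0$, where $C_0=\cO/\Z$.

What we have just proved, applied to the single torus $C_1=SO(2,M)$, gives a $C^r$ deformation $(C_t)$ joining $C_1$ to $C_0$. We conclude by concatenating with $\Lambda\otimes C_t\to\bar\Lambda\otimes C_t$.
\end{proof}

\section{Exact sequences}\label{sec:exact}

Let $G$ be definably compact, $L=G/G^{00}$, $A=Z(G^0)^0$ and $\Gamma=G/G^0$. By \cite[Cor.~6.4]{HPP11} the commutator subgroup $G'$ of $G^0$ is definable, definably connected and semisimple, and $G^0=AG'$. By \cite{BM}, $G'$ is definably isomorphic to $Q^0(M)$, where $Q^0=G'/(G')^{00}$.

\begin{lemma}\label{sigma}
There are a definable subgroup $\Sigma<G$, with $\Sigma^0=G'$ and $G=A\Sigma$, and a definable isomorphism $j\colon\Sigma\to\pi(\Sigma)(M)$ with $\st\circ j=\pi$.
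\end{lemma}

\begin{proof}
The group $G/G'$ is an extension of $\Gamma$ by the divisible group $A_1=G^0/G'$. Its class is killed by $k=|\Gamma|$, so it comes from $H^2(\Gamma,A_1[k])$. Thus a finite subgroup of $G/G'$ maps onto $\Gamma$. Let $\Sigma$ be its preimage.

Identify $G'$ with $Q^0(M)$, and let $\mathfrak q$ be the Lie algebra of $Q^0$. Each component of $\Aut(\mathfrak q)(M)$ has a real point, and the identity component consists of inner automorphisms. So each coset of $G'$ in $\Sigma$ has a representative $\sigma$ with $\Ad\sigma$ real. The graph of conjugation by $\sigma$ on $G'$ is the identity component of $\{(x,y)\mid\Ad y=\Ad\sigma\,\Ad x\,\Ad\sigma^{-1}\}$, so it is semialgebraic over $\R$. An element of $G'$ with real adjoint action is a real point, because the centre is finite. Hence the union of the cosets $Q^0\sigma$ is a compact Lie group $Q$, and $\Sigma\simeq Q(M)$. The kernel of $\st\colon\Sigma\to Q$ is $\Sigma^{00}=\Sigma\cap G^{00}$, which identifies $Q$ with $\pi(\Sigma)$.
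\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\colon G\to B=G/H$ be the projection and let $\bar A=p(A)$. The group $\Gamma$ acts on $A$ and $\bar A$ by conjugation. Apply Theorem \ref{ab}, with $S$ a point, and then Theorem \ref{triv}. We obtain $C^r$ deformations $+_t$ of $A$ and of $\bar A$, with actions $\rho_t$ of $\Gamma$, for which $p$ is an equivariant homomorphism.

Write $A=V/\Lambda$ and $T=\pi(A)=\Lambda_\R/\Lambda$. We also obtain a definable isomorphism $f\colon(A,+_0)\to T(M)$ which is the identity on $\pi_1=\Lambda$. Since homomorphisms of tori are determined by their effect on $\pi_1$, the map $f$ is equivariant. For the same reason the kernel of the action $\rho_t$ on $\bar A$ does not depend on $t$.

We first make the deformation trivial on a large finite subgroup. Lift $+_t$, $\rho_t$ and $f$ to the universal covers, fixing $0$. For $k\in\Lambda$ we have
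\[x+_tk=x+k,\qquad\rho_t(g)k=\rho_1(g)k,\qquad f(x+k)=f(x)+k,\eqno(*)\]
the first two identities by continuity in $t$. The function $\ell\circ f-\ell$ is thus $\Lambda$-periodic, and so it is bounded. For a positive integer $m$, replace the data by
\[\tfrac1m(mx+_tmy),\qquad\tfrac1m\rho_t(g)(mx),\qquad\tfrac1mf(mx),\]
where the scalars refer to the original laws of $V$ and of the cover of $T(M)$. Do the same for $\bar A$. Nothing changes at $t=1$, and $p$ remains an equivariant homomorphism. Now $(*)$ holds for all $k\in\frac1m\Lambda$, and the bound for $\ell\circ f-\ell$ is divided by $m$.

The new data descend to $A$ and $\bar A$. Translations by $m$-torsion points, and the action of $\Gamma$ on these points, do not depend on $t$, and $f=\pi$ on $A[m]$. The groups $D=A\cap\Sigma$ and $\bar A\cap p(\Sigma)$ are finite, since $\Sigma^0$ is semisimple. Choose $m$ divisible by their orders and so large that $|\st f-\pi|<\eps$ on $A$.

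In the semidirect product $(A,+_t)\rtimes_{\rho_t}\Sigma$ the pairs $(-d,d)$, $d\in D$, now form a normal subgroup. For every $t$ its cosets are the fibres of the local diffeomorphism $(a,\sigma)\mapsto a\sigma$ onto $G$. So
\[(a\sigma)*_t(a'\sigma')=\big(a+_t\rho_t(\sigma)a'\big)\,\sigma\sigma'\]
defines a $C^r$ deformation of $G$. The same formula defines a deformation of $B=\bar A\,p(\Sigma)$, and $p$ is a homomorphism for every $t$. This proves the assertions on $H$ and its cosets.

Put $h(a\sigma)=f(a)j(\sigma)$. The group $j(D)$ lies in the centralizer of $j(\Sigma^0)$ in $j(\Sigma)$, which is finite and so consists of real points. Thus $j=\pi=f$ on $D$, and $h$ is well defined. Conjugation by $j(\sigma)$ on $T(M)$ is the action of the class of $\sigma$ in $\Gamma$, so $h$ is a homomorphism $(G,*_0)\to L(M)$. It is onto because $L=T\pi(\Sigma)$. Exactness, applied to $G/A=\Sigma/D$, gives $T\cap\pi(\Sigma)=\pi(D)$, so $h$ is injective. Condition (2) holds by the choice of $m$.

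It remains to identify $N=h(H)$. We may assume that $\eps$ is small. By (2), and since $L/\pi(H)$ has no small subgroups, $\st N\subset\pi(H)$. So the image of $N$ in $(L/\pi(H))(M)$ is a definably compact subgroup of the torsion free kernel of $\st$, and it is trivial. Hence $N\subset\pi(H)(M)$. The two groups have the same dimension, and by (2) $N$ meets every component of $\pi(H)(M)$. So they are equal.
\end{proof}

\begin{remark}
Let $M$ be a pure real closed field and $C=\cO/\Z$. For $G=C$ one cannot have $\st\circ h=\pi$: standard parts of semialgebraic sets are semialgebraic, and an isomorphism $\R/\Z\to SO(2,\R)$ is not. Nor can (1) be required of all normal subgroups at once. In $C\times C$ the cosets of the two axes and of the diagonal, together with the neutral element, determine the group law. We do not know whether an arbitrary non-normal subgroup can be deformed along with $G$.
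\end{remark}

\section{Invariance}

We now prove the converse. We use the theorem of Grove, Karcher and Ruh \cite{GKR} in the following form. Given a compact Lie group $L$ and $\eta>0$, there is $\eta'>0$ such that every continuous map $\phi$ from any compact Lie group to $L$, with $|\phi(xy)-\phi(x)\phi(y)|<\eta'$ for all $x,y$, is within $\eta$ of a continuous homomorphism. (For disconnected $L$ one can apply it in a unitary group containing $L$, and then conjugate the image into $L$ by an element close to $1$ \cite{MZ}.)

\begin{lemma}\label{stable}
For every compact Lie group $L$ there is $\eps_L>0$ with the following property. If $G$ is definably compact and $h\colon G\to L(M)$ is a definable homeomorphism with $|h(xy)-h(x)h(y)|<\eps_L$ for all $x,y$, then $G/G^{00}\simeq L$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_L$ and $L_1=G/G^{00}$. Partition $G$ into finitely many definable sets on which $h$ varies by less than $\eps$. One of them, say $X$, is generic, so $G^{00}\subset XX^{-1}$ \cite[Cor.~3.4]{B07}. By saturation $XX^{-1}$ contains the preimage of a neighbourhood of $1$ in $L_1$. For $g\in XX^{-1}$ we have $|h(g)-1|<2\eps$, and hence $|h(gx)-h(x)|<3\eps$ for all $x$.

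A partition of unity on $L_1$, followed by the nearest point retraction onto $L$, therefore gives a continuous $\phi_0\colon L_1\to L$ with $|\phi_0\pi-\st h|\leq6\eps$. It is a homomorphism up to an error $19\eps$. If $\eps$ is small in terms of $L$, it is close to a continuous homomorphism $\phi$, so close that $\phi\Psi$ is homotopic to the map $\widetilde G\to L$ induced by $\st h$.

By Theorem \ref{Ber}, for $G$ and for $L(M)$, it follows that $\phi$ induces an isomorphism in integral cohomology. So $\phi$ is bijective on components and has degree $\pm1$ between the identity components, which have the same dimension. Such a homomorphism is an isomorphism.
\end{proof}

\begin{theorem}\label{inv}
Along any deformation $(*_t)$ of $G$, the isomorphism type of the Lie quotient is constant.
\end{theorem}

\begin{proof}
For each $L$ let $I_L$ be the set of $t$ such that $(G,*_t)$ admits a map $h$ as in Lemma \ref{stable}. This is a small union of definable sets, one for each formula which might define $h$. It is open, by definable compactness. The sets $I_L$ are disjoint for non-isomorphic $L$ by the lemma, and they cover $I$ by Theorem \ref{main}(2). By saturation only finitely many are non-empty, and these are definable. Since $I$ is definably connected, one of them is $I$.
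\end{proof}

Together with Theorem \ref{main} this gives:

\begin{corollary}\label{class}
For definably compact groups $G_1$ and $G_2$ the following are equivalent.
\begin{enumerate}
\item $G_1/G_1^{00}\simeq G_2/G_2^{00}$.
\item Some deformation of $G_1$ ends in a group definably isomorphic to $G_2$.
\item For every $r$, some $C^r$ deformation does so.
\end{enumerate}
\end{corollary}

\section{Parameters}

Call a family {\bf standard} if, over each member of a finite definable open cover of the base, it is definably and continuously isomorphic to a constant family with fibre $L(M)$, for a compact Lie group $L$.

\begin{theorem}\label{fam}
Let $r\geq4$ and let $S$ be a definably compact, definably connected manifold. Every $C^{r+3}$ family of definably connected groups over $S$ is joined by a $C^r$ deformation to a standard family. The latter is unique up to definable continuous isomorphism.
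\end{theorem}

\begin{proof}
First let $\cG$ be a $C^k$ family of definably connected groups, $k\geq4$, over any definably connected base. By Theorem \ref{inv} its fibres have the same Lie quotient $L$. By Lemma \ref{sigma} their commutator subgroups are isomorphic to $[L,L](M)$. Let $\mathfrak q$ be the Lie algebra of $[L,L]$ and let $Q$ be the simply connected cover of $[L,L]$.

The derived subalgebras of the Lie algebras of the fibres form a $C^{k-2}$ vector bundle. In a local frame their structure constants lie in a single orbit $GL(\mathfrak q)/\Aut(\mathfrak q)$, and the orbit map has smooth semialgebraic local sections. So this bundle is trivial, as a bundle of Lie algebras, over the members $S_j$ of a finite open cover. There $\Ad$ is a $C^{k-2}$ submersion of $\cG$ onto $S_j\times\Aut(\mathfrak q)^0(M)$. Its kernel is the family of centres, and their identity components form a $C^{k-2}$ family of tori $\cA$.

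For $s\in S_j$ the trivialization integrates to a homomorphism $i_s$ from $Q(M)$ onto $[\cG_s,\cG_s]$. It sends $\prod[a_l,b_l]$ to $\prod[a'_l,b'_l]$, where $a'_l,b'_l\in\cG_s$ are any elements with the same adjoint actions as $a_l,b_l$. A product of sufficiently many commutators is a map onto $Q$ which is somewhere a submersion. Hence $i_s(x)$ is definable and $C^{k-2}$ in $(s,x)$.

For $z$ in the finite centre of $Q$, the section $i_s(z)$ is central and of finite order. The conditions $i_s(z)=1$ and $i_s(z)\in\cA$ are open and closed in $s$, because power maps are local diffeomorphisms along the neutral section and $\cA$ is open and closed in the family of centres. So the commutator subgroups form a standard family $\Sigma$, and $D=\cA\cap\Sigma$ is a local subsystem of some $\frac1m\Lambda/\Lambda$, where $\Lambda$ is the local system of $\cA$. We have $\cG=(\cA\times\Sigma)/D$, with products taken fibrewise. Define the standard family
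\[F(\cG)=\big((\Lambda\otimes SO(2,M))\times\Sigma\big)/D.\]

For existence take $k=r+3$. Theorem \ref{ab} deforms $\cA$ to $\Lambda\otimes SO(2,M)$, and along the deformation the $m$-torsion is $\frac1m\Lambda/\Lambda$. Multiplying by $\Sigma$ and dividing by $D$, we join $\cG$ to $F(\cG)$.

For uniqueness, note that $F(\cG)\simeq\cG$ if $\cG$ is standard, since homomorphisms of tori are determined by their effect on $\pi_1$. So it suffices to show that $F$ is invariant under $C^r$ deformations. Apply the construction to a family over $S\times I$. The local systems $\Lambda$ and $D$ are constant along $I$. So is $\Sigma$, by homotopy lifting in the definable fibre bundle of isomorphisms $\Sigma_{(s,1)}\to\Sigma_{(s,t)}$. These identifications agree on $D$ by continuity. Hence the values of $F$ at the two ends are isomorphic.
\end{proof}

\begin{corollary}
Two $C^{r+1}$ families of $n$-dimensional tori over $S$ are joined by a $C^r$ deformation if and only if their monodromies $\pi_1(S)\to GL(n,\Z)$ are conjugate.
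\end{corollary}

\begin{proof}
Use Theorem \ref{ab} and the constancy of $\Lambda$ along $I$.
\end{proof}

We have not proved Theorem \ref{fam} for disconnected fibres, or for families which are only continuous.

\section{Contractibility}

The convex sets of Section 3 also give a strong form of \cite[Conj.~8.1]{B07}. Let $V$ be the universal cover of a torus.

\begin{lemma}\label{contr}
Every non-empty definably compact convex set $X\subset V$ is definably contractible.
\end{lemma}

\begin{proof}
Let $E$ be the set of differences of points lying in distinct components of $X$. It is definably compact and $0\notin E$. The midpoint of two such points cannot lie in both of their components, so $\frac12E\subset E$.

Take the sets $K_t$, $0<t\leq1$, constructed in Lemma \ref{K} with $S$ a point. The groups $U_t$ are locally constant in $t$, and $E$ meets $K_t$ if and only if it meets $U_t$. So the definable set of such $t$ is open and closed in $(0,1]$. If $E\neq\emptyset$ this set contains $1$, since $U_1=V$. But $K_t$ shrinks to $0$ as $t\to0$, which forces $0\in E$. So $E$ is empty and $X$ is definably connected.

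The rest is the classical argument for spaces with means \cite{Ec}. For every $m$ the barycentre $X^m\to X$ induces a symmetric homomorphism $\pi_k(X)^m\to\pi_k(X)$ which is the identity on the diagonal. Hence each $\pi_k(X)$ is abelian and divisible. The first non-zero one would be finitely generated by the Hurewicz theorem. So all vanish, and $X$ is definably contractible.
\end{proof}

\begin{theorem}
Let $G$ be definably compact. Then $G^{00}$ is the intersection of a decreasing sequence of definably compact, symmetric, conjugation invariant sets $X_i$, such that every non-empty intersection of finitely many translates of $X_i$ is definably contractible.
\end{theorem}

\begin{proof}
Keep the notation of Section \ref{sec:exact}, and identify $\Sigma$ with a group of orthogonal matrices by means of $j$. Let $K=K_1\subset V$ be given by Lemma \ref{K}. The projection $V\to W_1=\Lambda_\R$ is $\ell$, so $\bigcap_i\frac1iK$ maps onto $A^{00}$. Put $P_i=\{x\in\Sigma^0\mid\tr(1-x)\leq1/i\}$, and let $X_i$ be the image of $\frac1iK\times P_i$ under the covering homomorphism $V\times\Sigma^0\to G^0$. These sets are definably compact, symmetric and conjugation invariant. By saturation their intersection is $A^{00}\Sigma^{00}=G^{00}$.

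Discard finitely many $i$, so that the covering is injective on $\frac2iK\times P_iP_i$. A non-empty finite intersection of translates of $X_i$ may be assumed to contain the neutral element. It is then definably homeomorphic to the product of an intersection of translates of $\frac1iK$ and an intersection of translates of $P_i$. The first factor is definably contractible by Lemma \ref{contr}.

The function $\tr(1-x)$ has positive definite Hessian at $1$. So for large $i$ the set $P_i(\R)$ is strongly geodesically convex for a bi-invariant metric, and non-empty intersections of its real translates are contractible. By semialgebraic triviality over $\R$, the second factor is definably homeomorphic to the set of $M$-points of such a real intersection. So it is definably contractible as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} A. Achille, A. Berarducci, A Vietoris--Smale mapping theorem for the homotopy of hyperdefinable sets, Selecta Math. 24 (2018).
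\bibitem{Al} N. Alon, Splitting necklaces, Adv. Math. 63 (1987).
\bibitem{Ba} E. Baro, On the o-minimal LS-category, Israel J. Math. 185 (2011).
\bibitem{BB} E. Baro, A. Berarducci, Topology of definable abelian groups in o-minimal structures, Bull. London Math. Soc. 44 (2012).
\bibitem{BEP} E. Baro, P. Eleftheriou, Y. Peterzil, Locally definable subgroups of semialgebraic groups, J. Math. Log. 20 (2020).
\bibitem{BaO} E. Baro, M. Otero, On o-minimal homotopy groups, Q. J. Math. 61 (2010).
\bibitem{B07} A. Berarducci, O-minimal spectra, infinitesimal subgroups and cohomology, J. Symbolic Logic 72 (2007). Numbering as in arXiv:math/0604186.
\bibitem{B09} A. Berarducci, Cohomology of groups in o-minimal structures: acyclicity of the infinitesimal subgroup, J. Symbolic Logic 74 (2009).
\bibitem{BEM} A. Berarducci, M. Edmundo, M. Mamino, Discrete subgroups of locally definable groups, Selecta Math. 19 (2013).
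\bibitem{BM} A. Berarducci, M. Mamino, On the homotopy type of definable groups in an o-minimal structure, J. London Math. Soc. 83 (2011).
\bibitem{BMO} A. Berarducci, M. Mamino, M. Otero, Higher homotopy of groups definable in o-minimal structures, Israel J. Math. 180 (2010).
\bibitem{BO} A. Berarducci, M. Otero, Intersection theory for o-minimal manifolds, Ann. Pure Appl. Logic 107 (2001).
\bibitem{BOPP} A. Berarducci, M. Otero, Y. Peterzil, A. Pillay, A descending chain condition for groups definable in o-minimal structures, Ann. Pure Appl. Logic 134 (2005).
\bibitem{Do} A. Dold, Simple proofs of some Borsuk--Ulam results, Contemp. Math. 19 (1983).
\bibitem{vdD} L. van den Dries, Tame topology and o-minimal structures, Cambridge University Press, 1998.
\bibitem{Ec} B. Eckmann, R\"aume mit Mittelbildungen, Comment. Math. Helv. 28 (1954).
\bibitem{EE} M. Edmundo, P. Eleftheriou, The universal covering homomorphism in o-minimal expansions of groups, Math. Log. Q. 53 (2007).
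\bibitem{EO} M. Edmundo, M. Otero, Definably compact abelian groups, J. Math. Log. 4 (2004).
\bibitem{EP} P. Eleftheriou, Y. Peterzil, Lattices in locally definable subgroups of $\langle R^n,+\rangle$, Notre Dame J. Form. Log. 54 (2013).
\bibitem{Es} J. Escribano, Approximation theorems in o-minimal structures, Illinois J. Math. 46 (2002).
\bibitem{GKR} K. Grove, H. Karcher, E. Ruh, Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems, Math. Ann. 211 (1974).
\bibitem{HPP08} E. Hrushovski, Y. Peterzil, A. Pillay, Groups, measures, and the NIP, J. Amer. Math. Soc. 21 (2008).
\bibitem{HPP11} E. Hrushovski, Y. Peterzil, A. Pillay, On central extensions and definably compact groups in o-minimal structures, J. Algebra 327 (2011).
\bibitem{Ma} M. Mamino, Splitting definably compact groups in o-minimal structures, J. Symbolic Logic 76 (2011).
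\bibitem{MZ} D. Montgomery, L. Zippin, A theorem on Lie groups, Bull. Amer. Math. Soc. 48 (1942).
\bibitem{PS} Y. Peterzil, C. Steinhorn, Definable compactness and definable subgroups of o-minimal groups, J. London Math. Soc. 59 (1999).
\end{thebibliography}

\end{document}
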